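\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lim}{Lim}

\title[Ergodic averages beyond $p$-uniform convexity]{The variation of ergodic averages\\ beyond $p$-uniform convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avigad and Rute proved the inequality $\sum_k \|A_{t_{k+1}}x - A_{t_k}x\|^p \leq C\|x\|^p$ for the ergodic averages of operators that are power bounded from above and below on a $p$-uniformly convex Banach space. They asked whether it characterizes such spaces up to isomorphism. We prove the inequality under a weaker hypothesis on the space, and for every $p \geq 2$ we construct a space that satisfies this hypothesis but has no equivalent $p$-uniformly convex norm. So the answer is negative for every $p$. On the other hand, we show that if the inequality holds uniformly on the subspaces of a Banach space, then that space has an equivalent $q$-uniformly convex norm for every $q > p$. Thus the critical exponent for the inequality equals the critical exponent of uniform convexity, in every Banach space.
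\end{abstract}

\maketitle

\section{Introduction}
\label{intro:section}

Let $2 \leq p < \infty$. A Banach space $\BB$ is \emph{$p$-uniformly convex} if there is a $c > 0$ such that $\|(x+y)/2\| \leq 1 - c\|x-y\|^p$ for all $x$ and $y$ in its unit ball. Scalars are real, and complex spaces are regarded as real ones. Given a linear operator $T$, write $A_n = \frac1n \sum_{i<n} T^i$. We consider operators on a subspace $\XX$ of $\BB$ that satisfy
\begin{equation}
\label{eq:power}
\lambda^{-1}\|y\| \leq \|T^n y\| \leq \lambda \|y\| \qquad (y \in \XX,\ n \in \NN).
\end{equation}
Say that $\BB$ has \emph{property $(V_p)$} if for every $\lambda \geq 1$ there is a $C$ such that
\begin{equation}
\label{eq:var}
\sum_k \|A_{t_{k+1}}x - A_{t_k}x\|^p \leq C\|x\|^p
\end{equation}
for all such $\XX$ and $T$, all $x \in \XX$, and all increasing sequences $(t_k)$ of positive integers. This is a quantitative mean ergodic theorem. It implies that $(A_nx)$ has at most $C(\|x\|/\varepsilon)^p$ \emph{$\varepsilon$-fluctuations}, that is, nonoverlapping increments of norm at least $\varepsilon$.

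Jones, Ostrovskii, and Rosenblatt \cite{jor} proved (\ref{eq:var}) with $p=2$ for contractions of a Hilbert space, and Jones, Kaufman, Rosenblatt, and Wierdl \cite{jkrw} proved it for measure-preserving transformations acting on $L^p$. The main result of Avigad and Rute \cite[Theorem 1.3]{ar} can be stated as follows.

\begin{theorem}
\label{ar:thm}
Every Banach space isomorphic to a $p$-uniformly convex space has property $(V_p)$.
\end{theorem}

They gave a partial converse in terms of Rademacher type and cotype, using operators on subspaces as we do \cite[Theorem 6.4]{ar}, and asked whether their inequality characterizes the spaces isomorphic to $p$-uniformly convex ones \cite[Section 7]{ar}. For \emph{pointwise} variation there is a characterization of this kind. Hong and Ma \cite{hm} derived variational inequalities for averages of $\BB$-valued functions from martingale cotype, and Hong, Liu, and Ma \cite{hlm} proved that martingale cotype is necessary. Those results concern translations on $L^p(\RR;\BB)$, however, and $\BB$ itself may have far fewer symmetries than that space.

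Our first result weakens the hypothesis of Theorem~\ref{ar:thm}. All martingales in this paper are defined on finite probability spaces. Say that $\BB$ has \emph{essential martingale cotype $p$} if there are a constant $K$ and finite-dimensional subspaces $E_0, E_1, \ldots$ of $\BB$, with $\dim E_j = o(j)$, such that
\begin{equation}
\label{eq:ess}
\sum_{k=1}^n \big(\EE \dist(M_k - M_{k-1}, E_{j(k)})\big)^p \leq K \|M_n\|_{L^\infty}^p
\end{equation}
for every $\BB$-valued martingale $M_0, \ldots, M_n$ and every sequence $j(1), \ldots, j(n)$ of natural numbers in which each value $j$ occurs at most $2^j$ times. This relaxes the usual martingale cotype inequality in two ways. The differences are measured in $L^1$, and only modulo subspaces of small dimension.

\begin{theorem}
\label{main:thm}
Every Banach space of essential martingale cotype $p$ has property $(V_p)$. The constant in (\ref{eq:var}) depends only on $\lambda$, $p$, $K$, and the sequence $(\dim E_j)$.
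\end{theorem}

The next theorem shows that this is strictly stronger than Theorem~\ref{ar:thm}. Together, the two results answer the question of Avigad and Rute negatively, whether or not operators on subspaces are included.

\begin{theorem}
\label{example:thm}
For every $p \geq 2$ there is a Banach space of essential martingale cotype $p$ that is not isomorphic to a $p$-uniformly convex space.
\end{theorem}

Our last theorem shows that the proposed characterization fails only at the endpoint. In particular, no further weakening of the hypothesis can lower the critical exponent.

\begin{theorem}
\label{converse:thm}
If $\BB$ has property $(V_p)$, then $\BB$ is isomorphic to a $q$-uniformly convex space for every $q > p$. It is enough to assume that (\ref{eq:var}) holds, with one constant and with $t_k = 2^k$, for the operators $T$ of finite order on finite-dimensional subspaces of $\BB$ that satisfy $\sup_n\|T^n\| \leq 4$.
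\end{theorem}

\begin{corollary}
\label{index:cor}
For every Banach space $\BB$ and every $p \geq 2$, the following are equivalent:
\begin{enumerate}
\item For every $q>p$, $\BB$ is isomorphic to a $q$-uniformly convex space.
\item For every $q>p$, $\BB$ has property $(V_q)$.
\item For every $q>p$ and $\lambda \geq 1$ there is a $C$ such that, for every operator on a subspace of $\BB$ satisfying (\ref{eq:power}), every $x$ in that subspace, and every $\varepsilon>0$, the sequence $(A_nx)$ has at most $C(\|x\|/\varepsilon)^q$ $\varepsilon$-fluctuations.
\end{enumerate}
\end{corollary}

The obstacle to proving Theorem~\ref{converse:thm} is that a martingale witnessing the failure of convexity comes with no operator acting on its span. We obtain operators from the symmetries of weakly null trees, and then pass from trees to martingales by means of a game. The idea of producing shifts in this way goes back to Brunel and Sucheston \cite{bs}, who characterized superreflexivity by qualitative ergodic properties of the spaces finitely representable in $\BB$.

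Section~\ref{var:section} reduces Theorem~\ref{main:thm} to two lemmas, whose proofs occupy Section~\ref{lemmas:section}. The spaces of Theorem~\ref{example:thm} are constructed in Section~\ref{example:section}. Theorem~\ref{converse:thm} and Corollary~\ref{index:cor} are proved in Section~\ref{converse:section}. Section~\ref{comments:section} compares these results with the partial converse in \cite{ar} and lists some questions.

\section{The variational inequality}
\label{var:section}

We will need two results of Pisier \cite{pisier}. (For the second, see Section 3 of that paper, or \cite[Theorem 4 and Lemmas 5 and 7]{sst}.)

\begin{theorem}
\label{pisier:thm}
Let $\BB$ be a Banach space and let $2 \leq p < \infty$.
\begin{enumerate}
\item $\BB$ is isomorphic to a $p$-uniformly convex space if and only if there is a $C$ such that $\sum_k \EE\|M_k - M_{k-1}\|^p \leq C\,\EE\|M_n\|^p$ for all $\BB$-valued martingales $M_0, \ldots, M_n$.
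\item Suppose there is a $C$ such that $\|d_1 + \cdots + d_t\|_{L^2} \leq Ct^{1-1/p}$ for every $t$ and every martingale difference sequence with values in the unit ball of $\BB^*$. Then $\BB$ is isomorphic to a $q$-uniformly convex space for every $q>p$.
\end{enumerate}
\end{theorem}

By the first part, a space isomorphic to a $p$-uniformly convex one satisfies (\ref{eq:ess}) with every $E_j = \{0\}$. So Theorem~\ref{main:thm} contains Theorem~\ref{ar:thm}.

As in \cite{jkrw,ar}, we treat long and short increments separately. Define seminorms
\[
v_j(x) = \sup \Big(\sum_i \|A_{t_{i+1}}x - A_{t_i}x\|^p\Big)^{1/p},
\]
where the supremum is over increasing sequences in $[2^j, 2^{j+1}]$.

\begin{lemma}
\label{long:lemma}
Under the hypothesis of Theorem~\ref{main:thm}, inequality (\ref{eq:var}) holds, with a constant as described there, whenever all the $t_k$ are powers of $2$.
\end{lemma}

\begin{lemma}
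\label{short:lemma}
Let $T$ be an operator on any normed space, with $\sup_n \|T^n\| \leq \lambda$. There is a $C$, depending only on $p$ and $\lambda$, such that for every $x$,
\[
\sum_{j \geq 0} v_j(x)^p \leq C \sum_{k \geq 0} \|A_{2^{k+1}}x - A_{2^k}x\|^p.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main:thm}]
If $[t_k,t_{k+1}]$ contains a power of $2$, cut it at the least and the greatest such power. Each interval yields at most three pieces, and the pieces do not overlap. Each piece either has powers of $2$ as endpoints or lies in some $[2^j,2^{j+1}]$. Lemma~\ref{long:lemma} bounds the sum of the $p$th powers of the increments over pieces of the first kind. The sum over the other pieces is at most $\sum_j v_j(x)^p$, which is bounded by Lemma~\ref{short:lemma} and a second application of Lemma~\ref{long:lemma}. Reassembling the intervals costs a factor of $3^{p-1}$.
\end{proof}

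\section{The main lemmas}
\label{lemmas:section}

The proof of Lemma~\ref{long:lemma} rests on two features of the martingale associated with an orbit. Its differences have comparable $L^1$ and $L^\infty$ norms, and few of them can be close to a subspace of small dimension.

\begin{proof}[Proof of Lemma~\ref{long:lemma}]
Let $\|x\| = 1$, let $t_0 < \cdots < t_n$ be powers of $2$, and let $\omega$ be uniformly distributed on the integers in $[0,t_n)$. The vector
\[
F_k(\omega) = T^{t_k\lfloor \omega/t_k\rfloor} A_{t_k}x
\]
is the average of $T^ix$ over the dyadic interval of length $t_k$ containing $\omega$. Hence $F_n, \ldots, F_0$ is a martingale bounded by $\lambda$. Put $d_k = F_{k-1} - F_k$ and $a_k = \EE\|d_k\|$.

First we show that
\begin{equation}
\label{eq:flat}
\|d_k(\omega)\| \leq 8\lambda^4 a_k \quad \text{for every } \omega.
\end{equation}
Let $m = t_k/t_{k-1}$, an even integer, and let $y_l = T^{lt_{k-1}}A_{t_{k-1}}x$ for $0 \leq l<m$. The average of the $y_l$ is $z = A_{t_k}x$. Since $d_k(\omega)$ has the form $T^i(y_l - z)$ with $l$ uniformly distributed, we have $\frac1m\sum_l\|y_l - z\| \leq \lambda a_k$. For $h \leq m/2$ and $l<m/2$,
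\[
\|y_h - y_0\| \leq \lambda\|y_{l+h} - y_l\| \leq \lambda(\|y_{l+h} - z\| + \|y_l - z\|).
\]
Averaging over these $l$ gives $\|y_h - y_0\| \leq 4\lambda^2a_k$. Thus $\|y_l - y_{l'}\|$ is at most $4\lambda^3a_k$ when $|l-l'| \leq m/2$, and at most $8\lambda^3a_k$ in general. This gives (\ref{eq:flat}). Since $d_k(0) = A_{t_{k-1}}x - A_{t_k}x$, it remains to bound $\sum_k a_k^p$.

Next, fix $\omega$ and $j$, and let $\delta = 1/(8\lambda)$. Call $k$ \emph{exceptional} if $\|d_k(\omega)\| \geq 2^{-j}$ and $\dist(d_k(\omega),E_j) < \delta\|d_k(\omega)\|$. The elementary bound $\|A_t(T^h - I)\| \leq 2\lambda h/t$ implies that, for all $t$, $k$, and $l$,
\[
\|A_td_k(\omega)\| \leq 4\lambda^2t_k/t, \qquad \|(A_t - I)d_l(\omega)\| \leq 4\lambda^2t/t_{l-1}.
\]
Let $g = j + \lceil\log_2(16\lambda^2)\rceil$, and suppose $k$ and $l$ are exceptional with $l - k > 2g$. For $t = 2^gt_k$, both bounds are at most $2^{-j}/4$. So $A_t$ maps the normalization of $d_k(\omega)$ to a vector of norm at most $1/4$, and that of $d_l(\omega)$ to one of norm at least $3/4$. The two normalized vectors are therefore at distance at least $1/(2\lambda) = 4\delta$. Points of $E_j$ within $\delta$ of them have norm at most $2$ and are at distance at least $2\delta$. Comparing volumes in $E_j$, for each residue class modulo $2g+1$, shows that there are at most $\gamma_j2^j$ exceptional indices, where
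\[
\gamma_j = 2^{-j}(2g+1)(1+2/\delta)^{\dim E_j}.
\]
Because $\dim E_j = o(j)$, we have $\gamma_j \to 0$.

Finally, rank the indices $k$ in nonincreasing order of $a_k$, and let $G_j$ consist of those with rank in $[2^j,2^{j+1})$. Let $b_j$ be the value of $a_k$ at rank $2^j$, or $0$ if $2^j>n$. By (\ref{eq:ess}), the numbers
\[
e_j = \Big(\sum_{k \in G_j}(\EE\dist(d_k,E_j))^p\Big)^{1/p}
\]
satisfy $\sum_j e_j^p \leq K\lambda^p$. For each $\omega$, use (\ref{eq:flat}) for the exceptional indices in $G_j$, and use $\|d_k\| \leq \delta^{-1}\dist(d_k,E_j) + 2^{-j}$ for the rest. Taking expectations and applying H\"older's inequality, we get
\[
2^jb_{j+1} \leq \sum_{k \in G_j}a_k \leq \delta^{-1}2^{j(1-1/p)}e_j + 1 + 8\lambda^4\gamma_j2^jb_j.
\]
With $c_j = 2^{j/p}b_j$, this implies
\[
c_{j+1} \leq 2\delta^{-1}e_j + 2^{1-j/2} + 16\lambda^4\gamma_jc_j.
\]
Choose $j_0$ so that $16\lambda^4\gamma_j \leq 1/2$ for $j \geq j_0$, and use $b_j \leq 2\lambda$ for $j \leq j_0$. The finitely supported sequence $(c_j)$ then satisfies $\|c\|_{\ell^p} \leq C + \frac12\|c\|_{\ell^p}$, where $C$ depends only on the permitted data. Since $\sum_k a_k^p \leq \|c\|_{\ell^p}^p$, the lemma follows.
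\end{proof}

\begin{proof}[Proof of Lemma~\ref{short:lemma}]
For a polynomial $P$, let $|P|$ be the sum of the absolute values of its coefficients, so that $\|P(T)\| \leq \lambda|P|$. If $P(1) = 0$, then $P = (1-z)Q$ with $|Q| \leq (\deg P)|P|$. The polynomials $\alpha_t = \frac1t\sum_{i<t}z^i$ satisfy $|(1-z)\alpha_t| = 2/t$ and $|\alpha_{t+1} - \alpha_t| \leq 2/t$.

Let $\phi(w) = 3w^2 - 2w^3$. With $a = \alpha_{2^k}$ and $b = \alpha_{2^{k+1}}$, we have
\[
\phi(a) - \phi(b) = (a-b)R_k, \qquad R_k = 3(a+b) - 2(a^2+ab+b^2).
\]
Here $|R_k| \leq 12$, $R_k(1) = 0$, $\deg R_k \leq 2^{k+2}$, and $|(1-z)R_k| \leq 24\cdot2^{-k}$. Moving a factor $1-z$ from one term of a product to the other gives
\[
|\alpha_tR_k| \leq 96\cdot2^k/t, \qquad |(\alpha_{t+1} - \alpha_t)R_k| \leq 48\min(1/t,2^{-k}).
\]
Consider the increments of $A_tR_k(T)y$ along a sequence in $[2^j,2^{j+1}]$. Their norms sum to at most $48\lambda\min(1,2^{j-k})\|y\|$, and each is at most $192\lambda2^{k-j}\|y\|$. Since $p \geq 2$, it follows that
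\[
v_j(R_k(T)y) \leq 96\lambda\,2^{-|j-k|/2}\|y\|.
\]
Telescoping from $\phi(A_1) = I$, we have
\[
x = \sum_{k<n}R_k(T)(A_{2^k}x - A_{2^{k+1}}x) + \phi(A_{2^n})x.
\]
For fixed $j$, the seminorm $v_j$ of the last term tends to $0$ as $n \to \infty$, because $|(1-z)\phi(\alpha_{2^n})| \to 0$. Hence
\[
v_j(x) \leq 96\lambda\sum_k2^{-|j-k|/2}\|A_{2^k}x - A_{2^{k+1}}x\|,
\]
and Young's convolution inequality completes the proof.
\end{proof}

\section{Spaces with no equivalent $p$-uniformly convex norm}
\label{example:section}

For $p=2$, our example is a twisted sum of two Hilbert spaces, in the sense of Enflo, Lindenstrauss, and Pisier \cite{elp} and Kalton and Peck \cite{kp}. The other examples are obtained from it by interpolation. The use of widely separated scales is inspired by spaces of Tsirelson type \cite{tzafriri,suarez}, and letting the past of a path determine its next scale is a form of Maurey--Rosenthal coding \cite{mr}. In this section Hilbert spaces are complex, and $\lesssim$ denotes inequality up to an absolute constant.

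We begin with a nonlinear substitute for an orthogonal projection. The proof is an energy increment argument, like that of the Hilbert space regularity lemma in \cite{ls}.

\begin{lemma}
\label{theta:lemma}
For every $\varepsilon>0$ there is an $R(\varepsilon) \geq 1$ with the following property. If $U$ is a nonempty finite set of unit vectors in a Hilbert space, with absolutely convex hull $\mathcal C$, then there is a positively homogeneous map $\Theta$ of that space that fixes each element of $U$ and satisfies
\[
\|\Theta x\| \leq \|x\|, \qquad \Theta x \in R(\varepsilon)\|x\|\,\mathcal C, \qquad |\ip{\Theta x}{y} - \ip{x}{\Theta y}| \leq \varepsilon\|x\|\|y\|.
\]
\end{lemma}

\begin{proof}
Choose an integer $J$ with $J^{-1} + J^{-1/2} \leq \varepsilon/2$, and let $\pi_j$ be the nearest point projection onto $J^j\mathcal C$. For unit vectors put $\Theta x = \frac1J\sum_{0 \leq j<J}\pi_jx$, and extend by homogeneity. With $R(\varepsilon) = J^J$, only the last inequality needs proof.

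Let $x$ and $y$ be unit vectors. We have $\operatorname{Re}\ip{x-\pi_{j+1}x}{w-\pi_{j+1}x} \leq 0$ for all $w \in J^{j+1}\mathcal C$. This implies that $|\ip{x-\pi_{j+1}x}{w}| \leq 1$ for all such $w$, and that
\[
\|\pi_{j+1}x - \pi_jx\|^2 \leq \|x-\pi_jx\|^2 - \|x-\pi_{j+1}x\|^2.
\]
The right-hand sides sum to at most $1$. Taking $w = J\pi_jy$ gives
\[
|\ip{x-\pi_jx}{\pi_jy}| \leq J^{-1} + \|\pi_{j+1}x - \pi_jx\|.
\]
By the Cauchy--Schwarz inequality, $\ip{x}{\Theta y}$ is within $\varepsilon/2$ of $\frac1J\sum_j\ip{\pi_jx}{\pi_jy}$. By symmetry, so is $\ip{\Theta x}{y}$.
\end{proof}

We now construct finite sets called \emph{blocks}. Each block $B$ has a depth, a finite set of \emph{exits}, and a unit vector $u^B_\sigma \in \ell^2(B)$ for each exit $\sigma$. When the construction of $B$ begins, it is given the least positive integer $\iota(B)$ that has not yet been used.

A block of depth $0$ consists of one new point $\nu$. It has two exits, with vectors $\pm e_\nu$. To construct a block $B$ of depth $D \geq 1$, set
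\[
\varepsilon_B = 2^{-\iota(B)^3-\iota(B)},
\]
and choose $n = n_B \geq 2$ so that $R(\varepsilon_B)\,n^{-1/8} \leq \varepsilon_B$. Construct one block of depth $D-1$, forming generation $1$. For $g<n$, attach a newly constructed block of depth $D-1$ to every exit of every block of generation $g$; these form generation $g+1$. Each is completed before the next is begun. The blocks in the $n$ generations are the \emph{parts} of $B$, and $B$ is their disjoint union. The parts form a tree under attachment. The exits of $B$ are those of its parts of generation $n$. An exit $\sigma$ determines a path of parts $v_1, \ldots, v_n$, which leaves $v_j$ by an exit $\sigma_j$, and we put
\[
u^B_\sigma = n^{-1/2}\sum_{j=1}^nu^{v_j}_{\sigma_j}.
\]
The procedure terminates, by induction on $D$. Use it to construct disjoint blocks $B^1, B^2, \ldots$ of depths $1, 2, \ldots$, one after the other.

The numbers given to $B$ and to the blocks inside it form an interval $J_B$ with least element $\iota(B)$. For each $i$, the blocks with $i \in J_B$ form a chain, in which each block is a part of the preceding one. Let $H$ be the $\ell^2$ space on the set of all points. Let $P_B$ be the coordinate projection onto $B$, and let $Q_i$ be the coordinate projection onto the points whose number is at least $i$.

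For $B$ of positive depth, apply Lemma~\ref{theta:lemma} in $\ell^2(B)$ to $\varepsilon_B$ and the vectors $u^B_\sigma$, and precompose with $P_B$ to obtain $\Theta_B : H \to \ell^2(B)$. Pairing with a unit vector and using the approximate symmetry of $\Theta_B$ gives
\begin{gather}
\Big\|\Theta_B\Big(\sum_iz_i\Big) - \sum_i\Theta_Bz_i\Big\| \leq 2\varepsilon_B\sum_i\|z_i\|, \label{eq:add}\\
\|\EE\,\Theta_Bz\| \leq \varepsilon_B\EE\|z\| \quad \text{if $z$ is random and } \EE z = 0, \label{eq:mean}\\
\|\Theta_Bz\| \leq \varepsilon_B\|z\| + R(\varepsilon_B)\max_\sigma|\ip{z}{u^B_\sigma}|. \label{eq:corr}
\end{gather}
If $v$ is a part of $B$, then $\|P_vu^B_\sigma\| \leq n_B^{-1/2}$ for every $\sigma$, and so
\begin{equation}
\label{eq:part}
\|P_v\Theta_Bz\| \leq \varepsilon_B\|z\|, \qquad \|\Theta_BP_vz\| \leq 2\varepsilon_B\|z\|.
\end{equation}
From now on, sums and families indexed by $B$ range over the blocks of positive depth. Let $G$ be the Hilbert direct sum of the spaces $\ell^2(B)$. For finitely supported $x \in H$ and $\zeta = (\zeta_B) \in G$, put
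\[
\Omega x = (\Theta_Bx)_B \in G, \qquad \Gamma\zeta = \sum_B\Theta_B\zeta_B \in H.
\]
Call a finite sequence $(i_k)$ of natural numbers \emph{admissible} if, for each $i$, at most $2^{i^3}$ of its terms are less than $i$. The next lemma says that $\Omega$ is nearly additive along martingales whose differences are suitably supported. We write $\EE_{k-1}$ for conditional expectation at time $k-1$.

\begin{lemma}
\label{defect:lemma}
Let $(i_k)$ be admissible and let $a_k \geq 0$ be constants with $\sum_ka_k^2 \leq 1$. Let $(x_k)$ be a martingale difference sequence of finitely supported vectors of $H$, with $Q_{i_k}x_k = x_k$ and $\|x_k\| \leq a_k$. Then
\[
Z = \Omega\Big(\sum_kx_k\Big) - \sum_k(\Omega x_k - \EE_{k-1}\Omega x_k)
\]
satisfies $\|Z\|_{L^2} \lesssim 1$.
\end{lemma}

\begin{proof}
Fix $B$. If $i_k>\max J_B$, then $P_Bx_k = 0$. Call $k$ \emph{early} if $i_k<\iota(B)$, and \emph{current} if $i_k \in J_B$. The number of early indices is at most $2^{-\iota(B)}/\varepsilon_B$. For current $k$, write $P_Bx_k = x_k' + x_k''$, where $x_k' = P_vx_k$ if $i_k \in J_v$ for a part $v$ of $B$, and $x_k' = 0$ if $i_k = \iota(B)$. Let $S'$ and $S''_B$ be the sums of the $x_k'$ and the $x_k''$, respectively. Both are sums of martingale differences, and $\|S'\|_{L^2} \leq 1$. For fixed $k$, the vectors $x_k''$ arising from different blocks have disjoint supports. Therefore
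\begin{equation}
\label{eq:off}
\sum_B\|S''_B\|_{L^2}^2 \leq \sum_ka_k^2 \leq 1.
\end{equation}

We claim that, with $n = n_B$,
\begin{equation}
\label{eq:heavy}
\big\|\max_\sigma|\ip{S'}{u^B_\sigma}|\big\|_{L^2} \lesssim n^{-1/8}.
\end{equation}
For an exit $\sigma$ with path $v_1, \ldots, v_n$, put $X_j^\sigma = \ip{P_{v_j}S'}{u^{v_j}_{\sigma_j}}$. For fixed $\sigma$, these random variables involve disjoint sets of differences. So they are orthogonal, and $\sum_j\EE|X^\sigma_j|^2 \leq 1$. By the Rademacher--Menshov inequality, $X_*^\sigma = \max_h|\sum_{j \leq h}X_j^\sigma|$ has $L^2$ norm $\lesssim \log n$.

For a part $v$, let $K_v$ be the set of $k$ such that $i_k \in J_w$, where $w$ is $v$ or a descendant of $v$ in the tree of parts. Put $S_v = \sum_{k \in K_v}x_k'$ and $\mu_v = \sum_{k \in K_v}a_k^2$. Call $v$ \emph{heavy} if $\mu_v>n^{-1/2}$. Ancestors of heavy parts are heavy, and at most $\sqrt n$ heavy parts have no heavy descendant. So there is a set $W$ of at most $\sqrt n$ exits whose paths cover the heavy parts. This set is not random. Let $W'$ be the set of parts that are not heavy but all of whose ancestors are. The sets $K_v$ for $v \in W'$ are disjoint, so Burkholder's inequality in Hilbert space gives
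\[
\EE\max_{v \in W'}\|S_v\|^4 \lesssim \sum_{v \in W'}\mu_v^2 \leq n^{-1/2}.
\]
Suppose the heavy parts on the path of $\sigma$ are $v_1, \ldots, v_h$. The terms $X_j^\sigma$ with $j<h$ agree with those of an exit in $W$. The term with $j=h$ is at most $\|S'\|$ in modulus. By the Cauchy--Schwarz inequality, the terms with $j>h$ contribute at most $\sqrt n\|S_{v_{h+1}}\|$. Taking empty maxima to be $0$, we obtain
\[
\max_\sigma|\ip{S'}{u^B_\sigma}| \leq n^{-1/2}\max_{\sigma \in W}X_*^\sigma + n^{-1/2}\|S'\| + \max_{v \in W'}\|S_v\|.
\]
The right side has $L^2$ norm $\lesssim n^{-1/4}\log n + n^{-1/2} + n^{-1/8}$, which proves (\ref{eq:heavy}). By (\ref{eq:corr}) and the choice of $n_B$, it follows that $\|\Theta_BS'\|_{L^2} \lesssim \varepsilon_B$.

Now apply (\ref{eq:add}) to the decomposition of $P_B\sum_kx_k$ into $S'$, $S''_B$, and the early terms, and apply (\ref{eq:mean}) conditionally to each early term. Up to an error of $L^2$ norm $\lesssim 2^{-\iota(B)}$, the component $Z_B$ is equal to
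\[
\Theta_BS' + \Theta_BS''_B - \sum_{k\text{ current}}(\Theta_Bx_k - \EE_{k-1}\Theta_Bx_k).
\]
For current $k$, (\ref{eq:add}) and (\ref{eq:part}) give $\|\Theta_Bx_k\| \leq \|x_k''\| + 6\varepsilon_Ba_k$. By orthogonality, the last sum therefore has $L^2$ norm at most $\|S''_B\|_{L^2} + 6\varepsilon_B$. Altogether $\|Z_B\|_{L^2} \lesssim \|S''_B\|_{L^2} + 2^{-\iota(B)}$. Square, sum over $B$, and use (\ref{eq:off}).
\end{proof}

For finitely supported $z = (\xi,\zeta) \in H \oplus G$ and $x \in H$, define
\[
\Lambda(z,x) = \ip{\xi}{x} - \ip{\zeta}{\Omega x}, \qquad \|z\|_0 = \|\zeta\| + \sup_{\|x\| \leq 1}|\Lambda(z,x)|.
\]
The form $\Lambda$ is linear in $z$. Since $\sum_B\varepsilon_B \leq 1/3$, we have
\begin{equation}
\label{eq:lambda}
|\Lambda(z,x) - \ip{\xi-\Gamma\zeta}{x}| \leq \tfrac13\|\zeta\|\|x\|.
\end{equation}
Hence $\|\cdot\|_0$ is a norm, and it differs from $\|\zeta\| + \|\xi-\Gamma\zeta\|$ by at most $\frac13\|\zeta\|$. Let $\XX_0$ be the completion.

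Let $\Pi_i$ be the coordinate projection that retains $(I-Q_i)\xi$ and the components $\zeta_B$ with $\max J_B<i$. Its complex rank is at most $i^2$.

\begin{lemma}
\label{two:lemma}
The projections $\Pi_i$ are uniformly bounded on $\XX_0$. If $(i_k)$ is admissible and $M_0, \ldots, M_n$ is an $\XX_0$-valued martingale with differences $d_k$, then
\[
\sum_k\big(\EE\|(I-\Pi_{i_k})d_k\|_0\big)^2 \lesssim \EE\|M_n\|_0^2.
\]
\end{lemma}

\begin{proof}
By density we may work with finitely supported vectors. If $(I-\Pi_i)(\xi,\zeta) = (Q_i\xi,\zeta')$, then
\[
Q_i\xi - \Gamma\zeta' = Q_i(\xi-\Gamma\zeta) - (I-Q_i)\sum_{B \,:\, i \in J_B}\Theta_B\zeta_B.
\]
The last sum is over a chain. By (\ref{eq:part}), each term is supported off the next block in the chain, up to an error of $\varepsilon_B\|\zeta\|$. So the sum has norm at most $\frac43\|\zeta\|$, and
\begin{equation}
\label{eq:proj}
\|(I-\Pi_i)(\xi,\zeta)\|_0 \lesssim \|\zeta\| + \|Q_i(\xi-\Gamma\zeta)\|.
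\end{equation}
This proves the first assertion.

For the second, we may assume that $M_0 = 0$ and $\EE\|M_n\|_0^2 \leq 1$. Write $d_k = (\xi_k,\zeta_k)$ and $M_n = (\xi,\zeta)$. By orthogonality, $\sum_k\EE\|\zeta_k\|^2 = \EE\|\zeta\|^2 \leq 1$. In view of (\ref{eq:proj}), it suffices to show that
\begin{equation}
\label{eq:dual}
\sum_ka_k\,\EE\|Q_{i_k}(\xi_k-\Gamma\zeta_k)\| \lesssim 1
\end{equation}
whenever $a_k \geq 0$ and $\sum_ka_k^2 \leq 1$. Let $w_k$ be the vector of norm $a_k/2$ in the direction of $Q_{i_k}(\xi_k-\Gamma\zeta_k)$, or $0$ where the latter vanishes. The left side of (\ref{eq:dual}) is $2\sum_k\EE\ip{\xi_k-\Gamma\zeta_k}{w_k}$. The differences $x_k = w_k - \EE_{k-1}w_k$ satisfy the hypotheses of Lemma~\ref{defect:lemma}, and by (\ref{eq:lambda}),
\[
\big|\ip{\xi_k-\Gamma\zeta_k}{w_k} - \Lambda(d_k,x_k) - \Lambda(d_k,\EE_{k-1}w_k)\big| \leq a_k\|\zeta_k\|.
\]
The expectations of these errors sum to at most $1$. Also $\EE\Lambda(d_k,\EE_{k-1}w_k) = 0$, by linearity in the first argument. Finally, with $x = \sum_kx_k$, orthogonality of martingale differences gives
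\begin{align*}
\sum_k\EE\Lambda(d_k,x_k) &= \EE\ip{\xi}{x} - \EE\Big\langle\zeta,\sum_k(\Omega x_k - \EE_{k-1}\Omega x_k)\Big\rangle\\
&= \EE\Lambda(M_n,x) + \EE\ip{\zeta}{Z}.
\end{align*}
The first term has modulus at most $\EE(\|M_n\|_0\|x\|) \leq 1$, and Lemma~\ref{defect:lemma} bounds the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example:thm}]
For a point $\nu$, let $c_\nu = \prod_{B \ni \nu}n_B^{-1/2}$. Let $\XX_1$ be the completion of the finitely supported pairs under the norm
\[
\|(\xi,\zeta)\|_1 = \sup_\nu\,c_\nu^{-1}\max\big(|\xi(\nu)|,\ \max_{B \ni \nu}|\zeta_B(\nu)|\big).
\]
In both $\XX_0$ and $\XX_1$, the projections $\Pi_i$ converge strongly to the identity. So elements are determined by their coordinates, and the two spaces form a compatible couple. Let $\theta = 1-2/p$, and let $\BB$ be the complex interpolation space $[\XX_0,\XX_1]_\theta$, or $\XX_0$ if $p=2$.

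Fix a finite filtered probability space and an admissible sequence $(i_k)$. The linear map $M_n \mapsto ((I-\Pi_{i_k})d_k)_k$ has norm $\lesssim 1$ from $L^2(\XX_0)$ to $\ell^2_n(L^1(\XX_0))$, by Lemma~\ref{two:lemma}. It has norm at most $2$ from $L^2(\XX_1)$ to $\ell^\infty_n(L^1(\XX_1))$. All index sets are finite, so interpolation \cite{calderon} shows that it has norm $\lesssim 1$ from $L^2(\BB)$ to $\ell^p_n(L^1(\BB))$. Let $E_j$ be the range of $\Pi_{\lfloor j^{1/3}\rfloor}$, which has real dimension at most $2j^{2/3}$. If $(j(k))$ is as in (\ref{eq:ess}), then $i_k = \lfloor j(k)^{1/3}\rfloor$ is admissible. Hence $\BB$ has essential martingale cotype $p$.

It remains to violate the inequality in Theorem~\ref{pisier:thm}(1). By induction on depth, the points of $B^D$ are the internal nodes of a binary tree whose leaves are its exits. Moreover, $u_\sigma = u_\sigma^{B^D}$ is the sum of $\pm c_\nu e_\nu$ over the points on the way to $\sigma$, the sign recording the branch taken at $\nu$. Choose $\sigma$ by descending this tree with fair coin tosses. Then $u_\sigma$ is the final value of a martingale whose nonzero differences are these terms, and $\sum c_\nu^2 = 1$ along every path.

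Apply the linear map $x \mapsto (Dx,(P_Bx)_B)$ to this martingale, obtaining differences $d_k$ and a final value $M = (\xi,\zeta)$. Each $P_Bu_\sigma$ is a nonnegative multiple of an exit vector of $B$, so it is fixed by $\Theta_B$. Each point of $B^D$ lies in exactly $D$ blocks of positive depth. Hence $\Gamma\zeta = Du_\sigma = \xi$ and $\|\zeta\| = \sqrt D$. Thus $\|M\|_0 \lesssim \sqrt D$ and $\|M\|_1 = D$, so that
\[
\|M\|_\BB^p \lesssim_p D^{p(1+\theta)/2} = D^{p-1},
\]
with a constant depending only on $p$. On the other hand, the functional $(\xi,\zeta) \mapsto \xi(\nu)$ has norm at most $1$ on $\XX_0$, because (\ref{eq:part}) gives $|(\Gamma\zeta)(\nu)| \leq \frac13\|\zeta\|$ for every $\zeta$. It has norm at most $c_\nu$ on $\XX_1$, and hence at most $c_\nu^\theta$ on $\BB$. The difference at the point $\nu$ therefore has norm at least $Dc_\nu^{1-\theta} = Dc_\nu^{2/p}$. So $\sum_k\|d_k\|_\BB^p \geq D^p$ along every path. Since $D$ is arbitrary, $\BB$ is not isomorphic to a $p$-uniformly convex space.
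\end{proof}

\section{A converse}
\label{converse:section}

In this section $\BB \neq \{0\}$ satisfies the finite-dimensional hypothesis of Theorem~\ref{converse:thm}. Let $Y$ be the ultrapower of $\BB$ with respect to a nonprincipal ultrafilter $\mathcal U$ on $\NN$. By local reflexivity, $Y^{**}$ is finitely representable in $\BB$. That is, its finite-dimensional subspaces embed in $\BB$ with distortion arbitrarily close to $1$.

Let $\cV$ be an ultrafilter on a set $I$. A \emph{null tree of height $N$} is a bounded family $(x_s)$ in $Y^{**}$, indexed by the nonempty sequences from $I$ of length at most $N$, such that $x_{(s,i)} \to 0$ weak$^*$ along $\cV$ for every $s$ of length less than $N$, including the empty sequence. We write $s|k$ for the first $k$ terms of $s$, and $\Lim_s$ for $\lim_{s_1 \to \cV}\cdots\lim_{s_N \to \cV}$. Trees and games like those below are standard in asymptotic Banach space theory \cite{mmt,kos}.

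Fix a null tree. Let $\cF$ be a finite rooted forest with at most $N$ levels, in which the roots, and the children of each node, are linearly ordered. List its nodes $v_1, \ldots, v_r$ in depth-first order, with each node preceding its descendants. Given $\sigma : \cF \to I$, let $\sigma[v]$ be the sequence of values of $\sigma$ along the path from a root to $v$. Define a seminorm on $\RR^\cF$ by
\[
\|a\| = \lim_{\sigma(v_1) \to \cV}\cdots\lim_{\sigma(v_r) \to \cV}\Big\|\sum_va(v)\,x_{\sigma[v]}\Big\|.
\]
By a \emph{subforest} we mean a subset closed under taking ancestors. The seminorm has three basic properties.
\begin{enumerate}
\item[(F1)] The seminorm of a vector supported on a subforest can be computed in that subforest, and is invariant under isomorphisms of ordered forests.
\item[(F2)] Restriction to $\{v_1, \ldots, v_j\}$ does not increase the seminorm.
\item[(F3)] There is a $C_0$, depending only on $\BB$, such that every operator $T$ of finite order on a subspace of $\RR^\cF$ with $\sup_n\|T^n\| \leq 3$ satisfies
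\[
\Big(\sum_k\|A_{2^{k+1}}a - A_{2^k}a\|^p\Big)^{1/p} \leq C_0\|a\|.
\]
\end{enumerate}
The first is immediate. For the second, note that $\sigma(v_r)$ occurs only in the term for $v_r$, use weak$^*$ lower semicontinuity of the norm, and iterate. For the third, note that the limits are uniform on bounded subsets of $\RR^\cF$. So the quotient of $\RR^\cF$ by the null space of the seminorm embeds in $\BB$ with distortion at most $4/3$, and the hypothesis on $\BB$ applies.

\begin{lemma}
\label{restrict:lemma}
Restriction to any subforest does not increase the seminorm. Moreover, $Y$ is reflexive.
\end{lemma}

\begin{proof}
It suffices to delete one node $v$ together with its descendants. Write $a = w+y$, where $y$ is the portion to be deleted. Replace the subtree at $v$ by $m = 2^l$ adjacent copies, and let $y_0, \ldots, y_{m-1}$ be the corresponding copies of $y$. We may assume $y \neq 0$. By (F1), $\|w+y_j\| = \|a\|$, and the seminorm of a linear combination of the $y_j$ is unchanged when its indices are translated within $[0,m)$. By (F2), the projections onto initial and final segments of $(y_j)$ have norms at most $1$ and $2$. So every power of the cyclic shift $y_j \mapsto y_{j+1}$ has norm at most $3$.

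Let $g_k = \|2^{-k}\sum_{j<2^k}y_j\|$. By translation invariance and the triangle inequality, $g_k$ is nonincreasing for $k \leq l$. By (F2), $\|A_{2^k}y_0 - A_{2^{k+1}}y_0\| \geq g_k/2$ for $k<l$. Hence (F3) gives
\begin{equation}
\label{eq:avg}
g_l \leq 2C_0\,l^{-1/p}\|y\|.
\end{equation}
Averaging the vectors $w+y_j$ gives $\|w\| \leq \|a\| + g_l$. Letting $l \to \infty$ proves the first assertion.

Suppose $z \in Y^{**} \setminus Y$. By Goldstine's theorem, $z$ is the weak$^*$ limit, along some ultrafilter, of a bounded family $(z_i)$ in $Y$. Then $(z_i-z)$ is a null tree of height $1$. Every average of its elements has norm at least $\dist(z,Y)>0$. This contradicts (\ref{eq:avg}), applied to the forest with one node.
\end{proof}

The next lemma is the main step. We prove an inequality for $n$ increments in an auxiliary seminorm, and iterate it there. The large cost of comparing that seminorm with the original one is then paid only once.

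\begin{lemma}
\label{branch:lemma}
For every $q>p$ there are integers $n \geq 2$ and $L \geq 1$ such that every null tree whose height $N$ is a power of $n$ satisfies
\[
\Lim_s\sum_{k=1}^N\|x_{s|k}\| \leq LN^{1-1/q}\,\Lim_s\Big\|\sum_{k=1}^Nx_{s|k}\Big\|.
\]
\end{lemma}

\begin{proof}
Choose $n$ so that $16C_0n^{1-1/p} \leq n^{1-1/q}$. Let $m \geq 4n$ be a power of $2$, and put $L = m^n$. For $a \in \RR^N$, let $\|a\|$ be its seminorm on a single chain of $N$ nodes, namely $\Lim_s\|\sum_ka_kx_{s|k}\|$. Let $\tn{a}$ be the seminorm of the vector that carries $a$ on each of $L$ disjoint chains. By Lemma~\ref{restrict:lemma}, $\|a\| \leq \tn{a} \leq L\|a\|$.

Partition $\{1, \ldots, N\}$ into consecutive nonempty intervals $I_1, \ldots, I_n$, and put $a^j = a1_{I_j}$. We claim that
\begin{equation}
\label{eq:block}
\sum_{j=1}^n\tn{a^j} \leq 16C_0n^{1-1/p}\,\tn{a}.
\end{equation}
Let $\ell_j = m^{n-j}$. Define a forest $\mathcal R$ with $N$ levels as follows. Each level in $I_j$ has one node for each interval $[r\ell_j,(r+1)\ell_j)$, with $r$ an integer, contained in $[0,L)$. Parents are determined by inclusion, and each level is ordered from left to right. Each integer $i \in [0,L)$ determines a branch $b(i)$, consisting of the nodes that contain it. We read $i$ modulo $L$.

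Let $\cF$ consist of $L$ consecutive copies of $\mathcal R$, indexed by $\ZZ/L\ZZ$. Let $f$ carry $a$ on the branch $b(i)$ of copy $i$, for every $i$, and vanish elsewhere. By (F1), $\|f\| = \tn{a}$. Let $T$ move copy $i+1$ to copy $i$. Each power of $T$ preserves the order within two groups of copies, so it has norm at most $2$, by (F1) and Lemma~\ref{restrict:lemma}. The vector $T^sf$ carries $a$ on the branch $b(i+s)$ of copy $i$.

Define $\Phi : \RR^\cF \to \RR^N$ by restricting copy $i$ to the branch $b(i)$ and averaging over $i$. This amounts to restricting to a subforest of $L$ chains and then averaging over their cyclic permutations, so $\tn{\Phi g} \leq 2\|g\|$. For $0 \leq s<2\ell_1$, the proportion of $i$ for which $i$ and $i+s$ lie in the same interval of length $\ell_j$ is $(1-s/\ell_j)_+$. Hence
\[
\Phi T^sf = \sum_j(1-s/\ell_j)_+\,a^j.
\]
Taking $t = \ell_k$ and averaging over $s$, we find that $\Phi(A_tf - A_{2t}f) = \sum_j\kappa_ja^j$, where
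\[
\kappa_j = \frac{t}{2\ell_j} \quad (j<k), \qquad \kappa_j = \frac{\ell_j+1}{4t} \quad (j \geq k).
\]
In particular $\kappa_k \geq 1/4$, and $0 \leq \kappa_j \leq 1/(2m)$ for $j \neq k$. Therefore
\[
2\|A_{\ell_k}f - A_{2\ell_k}f\| \geq \frac14\tn{a^k} - \frac1{2m}\sum_j\tn{a^j}.
\]
Summed over $k$, the right side is at least $\frac18\sum_j\tn{a^j}$. The $\ell_k$ are distinct powers of $2$, so by (F3) and H\"older's inequality the left side sums to at most $2C_0n^{1-1/p}\tn{a}$. This proves (\ref{eq:block}).

Now start with $a = (1, \ldots, 1)$ and repeatedly divide the support into $n$ equal intervals. At each step (\ref{eq:block}) applies, once the first and last intervals are extended to the ends of $\{1, \ldots, N\}$. We obtain $\sum_k\tn{e_k} \leq N^{1-1/q}\tn{(1, \ldots, 1)}$. Comparing the two seminorms gives the lemma.
\end{proof}

Fix $q$, $n$, and $L$ as in Lemma~\ref{branch:lemma}. Let $N>1$ be a power of $n$, and put $\beta = LN^{1-1/q}$. For each $m$, consider the following game of $N$ rounds. In round $k$, the first player names a set $F_k$ of at most $m$ vectors of $\BB$. The second replies with an $h_k$ in the unit ball of $\BB^*$ that vanishes on $F_k$. The first player wins if $\|h_1 + \cdots + h_N\| \leq 3\beta$.

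\begin{lemma}
\label{game:lemma}
For some $m$, the first player has a winning strategy.
\end{lemma}

\begin{proof}
Suppose not. Games of finite length are determined, so the second player has a winning strategy for each $m$. Fix a representing sequence for every element of $Y$. Let $I$ be the set of finite subsets of $Y$, and let $\cV$ be an ultrafilter on $I$ that contains $\{F : y \in F\}$ for every $y \in Y$.

Given $s = (F_1, \ldots, F_k) \in I^k$ and $m \geq \max_j|F_j|$, let $h_s^m$ be the $k$th reply of the $m$th strategy when the first player names, in round $j$, the $m$th coordinates of the elements of $F_j$. Taking limits along $\mathcal U$ defines an $h_s$ in the unit ball of $Y^*$ that vanishes on $F_k$. For $s \in I^N$, choosing nearly norming vectors coordinatewise gives a $z_s$ in the unit ball of $Y$ with $\sum_kh_{s|k}(z_s) \geq 3\beta$.

Since $Y$ is reflexive, we can define $z_s \in Y$ for shorter $s$, by downward recursion, as the weak limit of $z_{(s,F)}$ along $\cV$. The vectors $x_{(s,F)} = z_{(s,F)} - z_s$ form a null tree, and the sum along each branch has norm at most $2$. Also $h_{(s,F)}(z_s) = 0$ as soon as $z_s \in F$. Consequently
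\[
\Lim_sh_{s|k}(z_s) = \Lim_sh_{s|k}(z_{s|k}) = \Lim_sh_{s|k}(x_{s|k}) \leq \Lim_s\|x_{s|k}\|.
\]
Summing over $k$ and applying Lemma~\ref{branch:lemma} gives $3\beta \leq 2\beta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse:thm}]
Let $\tau(t)$ be the supremum of $\|d_1 + \cdots + d_t\|_{L^2}$ over all martingale difference sequences in the unit ball of $\BB^*$. The function $\tau$ is nondecreasing, and $1 \leq \tau(t) \leq t$. Let $D$ be such a sum. By Doob's inequality, its partial sums leave the ball of radius $2\tau(t)$ with probability at most $1/4$. At the first such time their norm is at most $3\tau(t)$. Restarting at successive exit times shows that $\|D\|>3j\tau(t)$ with probability at most $4^{-j}$. In particular $\|D\|_{L^4} \leq C_1\tau(t)$ for an absolute constant $C_1$. With $R = 3\lceil2\log_2N\rceil\tau(t)$, H\"older's inequality gives
\begin{equation}
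\label{eq:tail}
\|D1_{\{\|D\|>R\}}\|_{L^2} \leq C_1\tau(t)/N.
\end{equation}

Take a sequence of $Nt$ differences in the unit ball, and group it into consecutive sums $D_1, \ldots, D_N$ of $t$ terms each. At each sample point, play against the strategy of Lemma~\ref{game:lemma} as follows. When $F_k$ is named, let $D_k'$ be a norm-preserving extension to $\BB$ of the restriction of $D_k$ to the span of $F_k$. Reply with $h_k = (D_k-D_k')/(2R)$ if $\|D_k\| \leq R$, and with $h_k = 0$ otherwise. These replies are legal, so
\begin{equation}
\label{eq:play}
\Big\|\sum_kD_k\Big\| \leq 6R\beta + \sum_k\|D_k'\| + \sum_k\|D_k\|1_{\{\|D_k\|>R\}}.
\end{equation}
If the extensions are chosen by a fixed rule, then $F_k$ depends only on $D_1, \ldots, D_{k-1}$. So does a suitably chosen Auerbach basis $(e_i)$ of its span. We have $\|D_k'\| \leq \sum_i|D_k(e_i)|$, and orthogonality of scalar martingale differences gives $\EE|D_k(e_i)|^2 \leq t$. Hence $\|D_k'\|_{L^2} \leq m\sqrt t$. Combining this with (\ref{eq:tail}) and (\ref{eq:play}), we get
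\[
\tau(Nt) \leq C_2LN^{1-1/q}(\log N)\,\tau(t) + Nm\sqrt t,
\]
where $C_2$ is absolute and $m$ does not depend on $t$.

Let $q_1>q$ and $\alpha = 1-1/q_1$. Since $L$ does not depend on $N$, we can fix $N$ so large that the coefficient of $\tau(t)$ is at most $N^\alpha$. Then
\[
N^{-\alpha(h+1)}\tau(N^{h+1}) \leq N^{-\alpha h}\tau(N^h) + Nm\,N^{h(1/2-\alpha)}.
\]
As $\alpha>1/2$, the last term is summable in $h$. Thus $\tau(t) = O(t^\alpha)$. By Theorem~\ref{pisier:thm}(2), $\BB$ is isomorphic to a $q_2$-uniformly convex space for every $q_2>q_1$. Since $q$ and $q_1$ can be taken arbitrarily close to $p$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{index:cor}]
Theorems~\ref{ar:thm} and~\ref{converse:thm} show that (1) and (2) are equivalent, and (2) clearly implies (3). Assume (3), and let $p<r<q$ and $\|x\| = 1$. Along any sequence $(t_k)$, at most $C2^{ir}$ increments have norm in $[2^{-i},2^{1-i})$, and none has norm greater than $2\lambda$. Summing the $q$th powers over $i$ gives (2).
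\end{proof}

\section{Comments and questions}
\label{comments:section}

Up to isomorphism, we have the implications
\[
\text{$p$-uniformly convex} \ \Longrightarrow\ (V_p) \ \Longrightarrow\ \text{$q$-uniformly convex for each $q>p$}.
\]
Theorems~\ref{main:thm} and~\ref{example:thm} show that the first cannot be reversed. Neither can the second. Take the $\ell^2$ sum of spaces $\ell^{p_n}_{u_n}(\CC)$, where $p_n \downarrow p$ and $u_n^{1-p/p_n} \to \infty$. For each $q>p$, all but finitely many summands are $q$-uniformly convex with a common constant, so the sum has an equivalent $q$-uniformly convex norm \cite{figiel}. But the diagonal isometries in \cite[Section 6]{ar} show that the constant in (\ref{eq:var}) is at least $2^{-p}u_n^{1-p/p_n}$ on the $n$th summand.

Theorem~\ref{converse:thm} also shows that no condition on Rademacher type and cotype of the kind considered in \cite{ar} is sufficient. The dual of James's nonreflexive space of type $2$ \cite{james} has cotype $2$ and nontrivial type. Being nonreflexive, it fails $(V_p)$ for every $p$.

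In the other direction, Theorem 6.4 of \cite{ar} asserts that the dyadic form of $(V_p)$ implies cotype $p$. The argument there takes the infimum of the cotypes of a space to be attained, which need not be so, and what it establishes is cotype $q$ for every $q>p$. The distinction matters, because the space $\XX_0$ of Section~\ref{example:section} has $(V_2)$ but not cotype $2$. Indeed, $\XX_0$ and its dual each have a Hilbertian subspace with Hilbertian quotient, and $\XX_0$ has nontrivial type by Theorem~\ref{converse:thm}. If it had cotype $2$, then its dual would have type $2$, by Pisier's $K$-convexity theorem. Maurey's extension theorem would then make the Hilbertian subspace of the dual complemented (see \cite{maurey} for both theorems). So $\XX_0$ would be isomorphic to a Hilbert space, contrary to the proof of Theorem~\ref{example:thm}.

We do not know the answers to the following:
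\begin{itemize}
\item Is there a martingale inequality that is exactly equivalent to $(V_p)$? We have shown only that (\ref{eq:ess}) is sufficient.
\item Does $(V_p)$ imply Rademacher cotype $p$ when $p>2$?
\item Does $(V_p)$ yield an equivalent norm whose modulus of convexity is within a logarithmic factor of $\varepsilon^p$? The proof of Lemma~\ref{game:lemma} gives no bound on $m$, so our argument yields no explicit estimate of this kind.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ar}
Jeremy Avigad and Jason Rute.
\newblock Oscillation and the mean ergodic theorem for uniformly convex Banach spaces.
\newblock {\em Ergodic Theory Dynam. Systems}, 35(4):1009--1027, 2015. arXiv:1203.4124.

\bibitem{bs}
Antoine Brunel and Louis Sucheston.
\newblock On $J$-convexity and some ergodic super-properties of Banach spaces.
\newblock {\em Trans. Amer. Math. Soc.}, 204:79--90, 1975.

\bibitem{calderon}
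A.~P. Calder\'on.
\newblock Intermediate spaces and interpolation, the complex method.
\newblock {\em Studia Math.}, 24:113--190, 1964.

\bibitem{elp}
Per Enflo, Joram Lindenstrauss, and Gilles Pisier.
\newblock On the ``three space problem.''
\newblock {\em Math. Scand.}, 36:199--210, 1975.

\bibitem{figiel}
Tadeusz Figiel.
\newblock On the moduli of convexity and smoothness.
\newblock {\em Studia Math.}, 56:121--155, 1976.

\bibitem{hlm}
Guixiang Hong, Wei Liu, and Tao Ma.
\newblock Vector-valued $q$-variational inequalities for averaging operators and Hilbert transform.
\newblock arXiv:1907.11633.

\bibitem{hm}
Guixiang Hong and Tao Ma.
\newblock Vector valued $q$-variation for differential operators and semigroups I.
\newblock arXiv:1411.1251.

\bibitem{james}
Robert~C. James.
\newblock Nonreflexive spaces of type 2.
\newblock {\em Israel J. Math.}, 30:1--13, 1978.

\bibitem{jkrw}
Roger~L. Jones, Robert Kaufman, Joseph~M. Rosenblatt, and M\'at\'e Wierdl.
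\newblock Oscillation in ergodic theory.
\newblock {\em Ergodic Theory Dynam. Systems}, 18(4):889--935, 1998.

\bibitem{jor}
Roger~L. Jones, Iosif~V. Ostrovskii, and Joseph~M. Rosenblatt.
\newblock Square functions in ergodic theory.
\newblock {\em Ergodic Theory Dynam. Systems}, 16(2):267--305, 1996.

\bibitem{kp}
N.~J. Kalton and N.~T. Peck.
\newblock Twisted sums of sequence spaces and the three space problem.
\newblock {\em Trans. Amer. Math. Soc.}, 255:1--30, 1979.

\bibitem{kos}
H.~Knaust, E.~Odell, and Th.~Schlumprecht.
\newblock On asymptotic structure, the Szlenk index and UKK properties in Banach spaces.
\newblock {\em Positivity}, 3:173--199, 1999.

\bibitem{ls}
L\'aszl\'o Lov\'asz and Bal\'azs Szegedy.
\newblock Szemer\'edi's lemma for the analyst.
\newblock {\em Geom. Funct. Anal.}, 17:252--270, 2007.

\bibitem{maurey}
Bernard Maurey.
\newblock Type, cotype and $K$-convexity.
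\newblock In {\em Handbook of the geometry of Banach spaces}, Vol.~2, North-Holland, Amsterdam, 2003, 1299--1332.

\bibitem{mmt}
B.~Maurey, V.~D. Milman, and N.~Tomczak-Jaegermann.
\newblock Asymptotic infinite-dimensional theory of Banach spaces.
\newblock {\em Oper. Theory Adv. Appl.}, 77:149--175, 1995.

\bibitem{mr}
B.~Maurey and H.~P. Rosenthal.
\newblock Normalized weakly null sequence with no unconditional subsequence.
\newblock {\em Studia Math.}, 61:77--98, 1977.

\bibitem{pisier}
Gilles Pisier.
\newblock Martingales with values in uniformly convex spaces.
\newblock {\em Israel J. Math.}, 20:326--350, 1975.

\bibitem{sst}
Nathan Srebro, Karthik Sridharan, and Ambuj Tewari.
\newblock On the universality of online mirror descent.
\newblock arXiv:1107.4080.

\bibitem{suarez}
Jes\'us Su\'arez de la Fuente.
\newblock A weak Hilbert space that is a twisted Hilbert space.
\newblock {\em J. Inst. Math. Jussieu}, 19:855--867, 2020.

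\bibitem{tzafriri}
Lior Tzafriri.
\newblock On the type and cotype of Banach spaces.
\newblock {\em Israel J. Math.}, 32:32--38, 1979.

\end{thebibliography}

\end{document}
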